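\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\U{\mathbb U}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\G{\mathcal G}
\def\eps{\epsilon}
\def\SLE{\mathrm{SLE}(4)}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{The contour line of the Gaussian free field\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be the Gaussian free field in the half-plane with boundary values $\pm\lambda$ on the two half-axes, where $\lambda=\sqrt{\pi/8}$. Schramm and Sheffield proved that $h$ determines an $\SLE$ path, which is characterized by a Markov property and is the limit in probability of the zero lines of the piecewise affine projections of $h$. We give a short proof of both statements.

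The main step is a maximum principle: the conditional mean of $h$ given two conditionally independent candidates for the path lies between $-\lambda$ and $\lambda$. This forces the candidates to agree. The proof needs no theory of local sets, no time reversal, and no information about how one path meets another.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The planar Gaussian free field (GFF) has no pointwise values, yet it has contour lines. Schramm and Sheffield showed in \cite{SS09} that, for a suitable boundary height, the zero line of the discrete GFF converges in law to $\SLE$. In the sequel \cite{SS13} they computed that height, showed that the limiting path is a function of the continuum field, and improved the convergence in law to convergence in probability. The present paper reproves the two main theorems of \cite{SS13}.

The central issue is why the field determines the path. In \cite{SS13} a second path is run from the opposite endpoint, conditionally independently of the first given the field. The two are shown to coincide by finding the law of one given an initial piece of the other. This requires a theory of local sets, including an analysis, through absolute continuity, of the boundary values on a union of two such sets. The other treatments known to us, several of which cover more general couplings \cite{Dub,MS,WW,PW,WP}, also study how one path behaves in the complement of another.

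We never examine the relative position of the paths. Take two conditionally independent paths $\gamma,\gamma'$, and let $u=\E[h\mid\gamma,\gamma']$. Given $\gamma$ alone, the mean of $u$ is $\lambda$ on the right of $\gamma$ and $-\lambda$ on the left. If we know that $|u|\le\lambda$, then $u$ must equal this mean. The same holds for $\gamma'$, so the two paths have the same sides.

To prove $|u|\le\lambda$ we run a Brownian motion until it comes within $\eps$ of one of the paths, say $\gamma$. Jensen's inequality bounds the deviation of $u$ from $\pm\lambda$ at that point in terms of the chance that the motion goes on to hit $\gamma'$ strictly before $\gamma$. This chance vanishes with $\eps$, by continuity of the motion. Points common to the two paths need no separate treatment.

The argument concerns only complete paths, and this also shortens the passage from the lattice. We need neither limits of discrete local sets nor convergence of discrete harmonic measure.

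We use no result of \cite{SS13} without proof. Like that paper, we take from \cite{SS09} two facts about the law of the lattice field: convergence in law of its zero line, and the height gap. They are stated in Section~\ref{s.quoted} and are not reproved here. They enter only in the statements that involve the lattice.

Several ideas are borrowed. Comparing two conditionally independent paths is the strategy of \cite{SS13}, and the first half of the proof of Lemma~\ref{l.jensen} is a one-coordinate version of the union lemma there. The It\^o calculations of Section~\ref{s.ito} are standard \cite{SS13,Dub,MS}, and Lemma~\ref{l.interp} appears in \cite{SS13}. Lemma~\ref{l.cut} is the usual criterion for a set to be thin \cite{Sep,ASW}. The work closest to Section~\ref{s.two} is that of Aru, Sep\'ulveda and Werner \cite{ASW}, who prove uniqueness of two-valued local sets by comparing conditional means. They bound the conditional mean on a union of bounded thin local sets, with a larger constant, by placing the union inside a nested $\mathrm{CLE}(4)$. That relies on the theory of level lines. Our contribution is the direct proof of the sharp bound (Lemmas \ref{l.point} and \ref{l.max}) and its use as the foundation for both theorems.

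\subsection{Notation and definitions}

For an open subset $B$ of the upper half-plane $\H$, let $H_s(B)$ be the space of real smooth functions with compact support in $B$. Let $H(B)$ be its completion for the norm $\|f\|_\nabla^2=\int|\nabla f|^2$. We write $(\cdot,\cdot)$ for the pairing of distributions and test functions on $\H$. The letter $\rho$ always denotes an element of $H_s(\H)$. A {\bf bump} is a nonnegative test function of integral one that is radially symmetric about some point.

Let $G_B$ be the Green's function of $B$, with singularity $(2\pi)^{-1}\log(1/|x-y|)$. It is zero unless $x$ and $y$ lie in the same component of $B$. Put
\begin{equation}\label{e.Q}
Q_B(\rho)=\iint\rho(x)G_B(x,y)\rho(y)\,dx\,dy
=\sup\bigl\{(f,\rho)^2: f\in H_s(B),\ \|f\|_\nabla=1\bigr\}.
\end{equation}
We omit the subscript when $B=\H$. The {\bf zero boundary GFF} on $B$ is the centered Gaussian random distribution whose pairing with $\rho$ has variance $Q_B(\rho)$. Since $Q_B\le Q$, Minlos' theorem defines it as a distribution on all of $\H$. For $B=\H$ we call it $h^0$. We may write $h^0=\sum\alpha_je_j$, where the $e_j\in H_s(\H)$ form an orthonormal basis of $H(\H)$ and the $\alpha_j$ are independent standard Gaussians \cite{Sh}.

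Given a continuous $W:[0,\infty)\to\R$ with $W_0=0$, let $g_t:\H\setminus K_t\to\H$ solve Loewner's equation
\[
\partial_tg_t(z)=2/Z_t(z),\qquad Z_t(z)=g_t(z)-W_t,\qquad g_0(z)=z.
\]
Set $s_t=1-\frac2\pi\arg Z_t$ off $K_t$ and $s_t=0$ on $K_t$. Write $G_t,Q_t$ for the case $B=\H\setminus K_t$. The GFF with boundary values $\pm\lambda$ is $h^0+\lambda s_0$.

A {\bf chord} is a simple path from $0$ to $\infty$, lying in $\H$ apart from its endpoints and parameterized on $[0,\infty)$ by half-plane capacity. We use the same symbol for a chord and its range. With $\Psi(z)=(z-i)/(z+i)$, put
\[
d(\gamma,\gamma')=\sup_{t\ge0}|\Psi(\gamma(t))-\Psi(\gamma'(t))|.
\]
Chords thus lie in the Polish space of continuous paths from $[0,\infty]$ to $\overline\H\cup\{\infty\}$.

Let $s_\gamma$ equal $1$ to the right of the chord $\gamma$, $-1$ to its left, and $0$ on it. Write $G_\gamma,Q_\gamma$ for the case $B=\H\setminus\gamma$. If $W$ drives $\gamma$, then
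\begin{equation}\label{e.infty}
s_t\to s_\gamma\quad\text{and}\quad G_t\to G_\gamma\qquad\text{off $\gamma$, as $t\to\infty$}.
\end{equation}
Indeed, these functions are given by the exit point and exit side of a Brownian motion, which leaves $\H\setminus\gamma[0,t]$ and $\H\setminus\gamma$ at the same moment once $t$ is large.

We use two facts about $\SLE$, the evolution driven by twice a standard Brownian motion. It is almost surely generated by a chord $\gamma$ \cite{RS}. Also, uniformly for $z$ in a compact subset of $\H$ \cite[Proposition 4]{Bef},
\begin{equation}\label{e.onepoint}
\P[\dist(z,\gamma)\le r]=O(r^{1/2}).
\end{equation}
In particular, $\gamma$ almost surely has zero area and misses any given point.

\subsection{Lattice approximations and their zero lines}\label{s.approx}

Let $D$ be a {\bf lattice domain}, that is, the inside of a simple closed curve made of edges of the unit triangular lattice. Split $\partial D$ into arcs $\partial_+$ and $\partial_-$ at the midpoints of two distinct edges. Let $\phi_D:D\to\H$ be a conformal map taking $\partial_+$ to the positive half-axis, and put
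\[
r_D=\dist(\phi_D^{-1}(i),\partial D).
\]
We identify functions on $D$ with functions on $\H$ through $\phi_D$. This preserves $\|\cdot\|_\nabla$.

Functions on vertices are extended affinely to each triangle. Those vanishing on $\partial D$ form a finite-dimensional subspace $V_D\subset H(\H)$, with orthogonal projection $P_D$. Let $b_D$ be the discrete harmonic function equal to $\pm\lambda$ on the vertices of $\partial_\pm$, and set
\[
h_D=P_Dh^0+b_D.
\]
Here $P_Dh^0=\sum\alpha_jP_De_j$ is a standard Gaussian vector of $V_D$. It is $3^{1/4}$ times the discrete GFF with unit conductances \cite[Section 1.3]{SS09}. Almost surely a unique zero line $\ell_D$ of $h_D$ joins the two marked boundary points. Let $\gamma_D$ be the chord $\phi_D(\ell_D)$.

\subsection{Main results}

Both theorems are due to Schramm and Sheffield \cite{SS13}.

\begin{theorem}\label{t.conv}
Let $\lambda=\sqrt{\pi/8}$ and $h=h^0+\lambda s_0$. There is a measurable map $\Gamma$ from distributions to chords such that $\Gamma(h)$ is an $\SLE$ and the following holds. For each $\eps>0$ there is an $R$ such that
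\[
\P\bigl[d(\gamma_D,\Gamma(h))>\eps\bigr]<\eps\qquad\text{whenever }r_D>R.
\]
\end{theorem}

Let $h$ be a random distribution and $W$ a random driving function, and let $\mathcal F_T=\sigma(W_t:t\le T)$. We say that $(h,W)$ has the {\bf Markov property with height $\lambda$} if, for each fixed $T\ge0$, the restriction of $h$ to $\H\setminus K_T$ is, given $\mathcal F_T$, distributed as $\lambda s_T$ plus a zero boundary GFF on $\H\setminus K_T$. In terms of characteristic functions, for each $\rho$,
\begin{equation}\label{e.markov}
\E[e^{i(h,\rho)}\mid\mathcal F_T]=\exp\bigl(i\lambda(s_T,\rho)-\tfrac12Q_T(\rho)\bigr)
\quad\text{on }\{K_T\cap\supp\rho=\emptyset\}.
\end{equation}
The case $T=0$ says that $h$ is a GFF with boundary values $\pm\lambda$.

\begin{theorem}\label{t.unique}
Suppose that $(h,W)$ has the Markov property with some height $\lambda>0$. Then:
\begin{enumerate}
\item $\lambda=\sqrt{\pi/8}$.
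\item $W/2$ is a standard Brownian motion, so $W$ drives an $\SLE$ chord $\gamma$.
\item $W$ is almost surely equal to a measurable function of $h$.
\item $\gamma=\Gamma(h)$ almost surely, so $(h,\gamma)$ has the law of the pair in Theorem~\ref{t.conv}.
\end{enumerate}
Conversely, the pair in Theorem~\ref{t.conv} has the Markov property.
\end{theorem}

\section{Coupling the path with the field}

Everything will be reduced to the identity
\begin{equation}\label{e.star}
\E[e^{i(h,\rho)}\mid\gamma]=\exp\bigl(i\lambda(s_\gamma,\rho)-\tfrac12Q_\gamma(\rho)\bigr).
\end{equation}
Call $(h,\gamma)$ a {\bf contour pair} if $\lambda=\sqrt{\pi/8}$, $h$ is a GFF with boundary values $\pm\lambda$, $\gamma$ is an $\SLE$, and \eqref{e.star} holds almost surely for every $\rho$. Given $\gamma$, the field is then Gaussian with mean $\lambda s_\gamma$ and covariance $G_\gamma$.

\subsection{Constructing the coupling and recognizing the path}\label{s.ito}

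If $W$ is a continuous semimartingale, It\^o's formula gives
\begin{equation}\label{e.ito}
d\log Z_t=\frac{4\,dt-d\langle W\rangle_t}{2Z_t^2}-\frac{dW_t}{Z_t}.
\end{equation}

\begin{lemma}\label{l.exist}
There is a contour pair with the Markov property.
\end{lemma}

\begin{proof}
Let $W$ drive an $\SLE$ chord $\gamma$, let $\lambda^2=\pi/8$, and put $p_t=\Im(1/Z_t)$. By \eqref{e.ito}, $ds_t(z)=\frac2\pi p_t(z)\,dW_t$. For $z\ne w$, Loewner's equation gives
\[
dG_t(z,w)=\frac1{2\pi}\,d\log\biggl|\frac{g_t(z)-\overline{g_t(w)}}{g_t(z)-g_t(w)}\biggr|
=-\frac2\pi p_t(z)p_t(w)\,dt=-\lambda^2\,d\langle s(z),s(w)\rangle_t.
\]
So $s_t(z)$ and $\lambda^2s_t(z)s_t(w)+G_t(z,w)$ are martingales, bounded by $1$ and $\lambda^2+G(z,w)$ respectively. By Fubini's theorem and dominated convergence, $M_t=\lambda(s_t,\rho)$ and $M_t^2+Q_t(\rho)$ are continuous martingales. Hence $\langle M\rangle_t=Q(\rho)-Q_t(\rho)$, and
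\[
N_t=\exp\bigl(iM_t-\tfrac12Q_t(\rho)\bigr)
\]
is a bounded martingale. By \eqref{e.infty}, $N_\infty$ is the right side of \eqref{e.star}.

Given $\gamma$, let $h$ be $\lambda s_\gamma$ plus a zero boundary GFF on $\H\setminus\gamma$. Then \eqref{e.star} holds, and $\E[e^{i(h,\rho)}\mid\mathcal F_T]=N_T$. This gives \eqref{e.markov}, and for $T=0$ it gives the law of $h$.
\end{proof}

\begin{lemma}\label{l.drive}
If $(h,W)$ has the Markov property with some height $\lambda>0$, then $W/2$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
Fix $T$. Since $\partial_t(\Im g_t)^2\ge-4$, the region $O=\{\Im z>2\sqrt T\}$ does not meet $K_T$. For a bump $\rho$ centered at $z$ and supported in $O$, we have $\E[(h,\rho)\mid\mathcal F_t]=\lambda s_t(z)$ for $t\le T$. So $\arg Z_t(z)$ is a continuous martingale on $[0,T]$, and
\[
W_t=\Re g_t(z)-\Im g_t(z)\cot\arg Z_t(z)
\]
is a continuous semimartingale. Let $J$ be its finite variation part, with $J_0=0$. By \eqref{e.ito}, the analytic function
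\[
I_t(z)=\int_0^t\frac{4\,dr-d\langle W\rangle_r}{2Z_r(z)^2}-\int_0^t\frac{dJ_r}{Z_r(z)}
\]
is almost surely real for all $t\le T$ and all rational $z\in O$. It is therefore constant on $O$. As $z\to i\infty$ we have $Z_r(z)=z+O(1)$, so the constant is zero. Then $0=\lim zI_t(z)=-J_t$, and next $0=\lim 2z^2I_t(z)=4t-\langle W\rangle_t$. L\'evy's theorem finishes the proof.
\end{proof}

\subsection{The field puts no mass on the path}

In this subsection $h=h^0+b$, where $b$ is a deterministic bounded measurable function.

\begin{lemma}\label{l.cut}
Let $A$ be the union of one or two $\SLE$ chords, coupled with $h$ in any way, and fix $\rho$. There are random test functions $\rho_r$, each determined by $A$ and taking finitely many values, such that $\supp\rho_r\cap A=\emptyset$ and $|\rho_r|\le|\rho|$, and such that, as $r\to0$,
\[
\rho_r\to\rho\ \text{ off }A,\qquad (h,\rho_r)\to(h,\rho)\ \text{ in }L^1.
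\]
\end{lemma}

\begin{proof}
Cover $\supp\rho$ by $O(r^{-2})$ open discs of radius $r$ centered in $\supp\rho$, and take a subordinate smooth partition of unity $(\chi_j)$ on $\supp\rho$. Let $\rho_r$ be the sum of the $\rho\chi_j$ whose discs miss $A$. Only the last assertion needs proof. We have $\E(h,\rho\chi_j)^2=O(r^4\log(1/r))$. By Cauchy--Schwarz and \eqref{e.onepoint},
\[
\E|(h,\rho-\rho_r)|=O\bigl(r^{-2}\cdot r^2\sqrt{\log(1/r)}\cdot r^{1/4}\bigr)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.recognize}
Let $\gamma$ be an $\SLE$ coupled with $h=h^0+b$, and let $\lambda>0$. Suppose that, for each $\rho$, \eqref{e.star} holds on the event $\{\gamma\cap\supp\rho=\emptyset\}$. Then $\lambda=\sqrt{\pi/8}$, $b=\lambda s_0$ almost everywhere, and $(h,\gamma)$ is a contour pair.
\end{lemma}

\begin{proof}
Take $\rho_r$ from Lemma~\ref{l.cut} with $A=\gamma$. Applying the hypothesis to each of its finitely many values shows that \eqref{e.star} holds for $\rho_r$. Let $r\to0$, using dominated convergence on the right side. We obtain \eqref{e.star} for $\rho$, almost surely. Computing the mean and variance of $(h,\rho)$ now gives
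\[
(b,\rho)=\lambda\,\E(s_\gamma,\rho),\qquad Q(\rho)=\lambda^2\Var(s_\gamma,\rho)+\E Q_\gamma(\rho).
\]
The expectations and the variance depend only on the law of $\SLE$, and $\E Q_\gamma(\rho)<Q(\rho)$ when $\rho$ is a bump. So these equations determine $\lambda$, and then $b$. By Lemma~\ref{l.exist}, they are satisfied by $\lambda=\sqrt{\pi/8}$ and $b=\lambda s_0$.
\end{proof}

\section{Two paths in one field}\label{s.two}

Let $(h,\gamma)$ and $(h,\gamma')$ be contour pairs, with $\gamma$ and $\gamma'$ conditionally independent given $h$. Put
\[
U=\H\setminus(\gamma\cup\gamma'),\qquad\G=\sigma(\gamma,\gamma'),\qquad u=\E[h\mid\G].
\]
This $u$ is a random distribution, because $h$ is locally a square integrable random element of the Sobolev space $H^{-1}$.

\subsection{Conditioning on both paths}

\begin{lemma}\label{l.jensen}
Almost surely $u$ is a harmonic function on $U$. For each $\rho$,
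\begin{equation}\label{e.jensen}
\E[e^{(h,\rho)}\mid\G]\ge\exp\bigl((u,\rho)+\tfrac12Q_U(\rho)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $f\in H_s(\H)$ with $\|f\|_\nabla=1$, and write
\[
\xi=(h,-\Delta f),\qquad h^\perp=h-\xi f.
\]
The variable $\xi$ has mean $0$ and variance $1$, and its covariance with $(h,\rho)$ is $(f,\rho)$. It is therefore a standard Gaussian independent of $h^\perp$. By \eqref{e.star}, the same is true conditionally on $\gamma$, on the event that $\gamma$ misses $\supp f$.

As $\xi$ and $h^\perp$ are independent, an event $\mathcal A$ satisfies
\begin{equation}\label{e.factor}
\E[a(\xi)\Phi(h^\perp)1_{\mathcal A}]=\E[a(\xi)]\,\E[\Phi(h^\perp)1_{\mathcal A}]
\end{equation}
for all bounded measurable $a,\Phi$ exactly when $\P[\mathcal A\mid h]$ is a function of $h^\perp$. Let $S,S'$ be Borel sets of chords missing $\supp f$. We have just seen that $\{\gamma\in S\}$ and $\{\gamma'\in S'\}$ satisfy \eqref{e.factor}. So does their intersection, since its conditional probability given $h$ is the product of theirs. Hence, on the event $\{\supp f\subset U\}$ and given $\G$, the variable $\xi$ is still a standard Gaussian independent of $h^\perp$.

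On this event, then, $(u,\Delta f)=0$, and Jensen's inequality gives
\[
\E[e^{(h,\rho)}\mid\G]=e^{(f,\rho)^2/2}\,\E[e^{(h^\perp,\rho)}\mid\G]\ge e^{(f,\rho)^2/2+(u,\rho)}.
\]
Let $f$ range over a countable family that is dense among the normalized elements of $H_s(B)$ for every finite union $B$ of rational discs. Weyl's lemma shows that $u$ is harmonic on $U$, and \eqref{e.Q} gives \eqref{e.jensen}.
\end{proof}

The function $G_\gamma-G_U$ on $U\times U$ extends across the diagonal and is harmonic in each variable. For $x\in U$ put
\[
\sigma(x)=(G_\gamma-G_U)(x,x)\ge0,\qquad v(x)=u(x)-\lambda s_\gamma(x).
\]
The next lemma controls $v$ by $\sigma$. The event in it may depend on both paths in any way.

\begin{lemma}\label{l.point}
Let $Y$ be a random point of $\H$ that is conditionally independent of $\gamma'$ given $\gamma$. For every event $\mathcal E\subset\{Y\in U\}$,
\[
\E\bigl[|v(Y)|;\mathcal E\bigr]\le2\,\E[\sigma(Y);\mathcal E]^{1/2}.
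\]
\end{lemma}

\begin{proof}
Apply \eqref{e.jensen} to $\theta\rho$ and take expectations given $\gamma$. By \eqref{e.star}, the left side becomes $\exp(\theta\lambda(s_\gamma,\rho)+\frac12\theta^2Q_\gamma(\rho))$. Thus
\[
\E\Bigl[\exp\Bigl(\theta(u-\lambda s_\gamma,\rho)-\tfrac12\theta^2\bigl(Q_\gamma(\rho)-Q_U(\rho)\bigr)\Bigr)\Bigm|\gamma\Bigr]\le1.
\]
Use a regular conditional law of $\gamma'$ given $\gamma$. Almost surely, the bound holds at once for all rational $\theta$ and for one bump in each rational disc.

For a bump centered at $x$ and supported in a disc contained in $U$, the mean value property turns the exponent into $\theta v(x)-\frac12\theta^2\sigma(x)$. Shrink the discs to an arbitrary point, and use Fatou's lemma and the continuity of $v$ and $\sigma$ on $U$. Almost surely, for all $x\in\H$ and all rational $\theta$,
\[
\E\bigl[1_{x\in U}\,e^{\theta v(x)-\theta^2\sigma(x)/2}\bigm|\gamma\bigr]\le1.
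\]
By the conditional independence we may put $x=Y$. For $\theta>0$, the inequality $y\le e^y$ gives
\[
\theta|v|\le\tfrac12\theta^2\sigma+e^{\theta v-\theta^2\sigma/2}+e^{-\theta v-\theta^2\sigma/2}.
\]
So $\E[|v(Y)|;\mathcal E]\le\frac\theta2\E[\sigma(Y);\mathcal E]+\frac2\theta$. Now optimize in $\theta$.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{l.max}
Almost surely $|u|\le\lambda$ on $U$.
\end{lemma}

\begin{proof}
Carry the paths and the functions $u,v,\sigma$ to the unit disc $\U$ by $\Psi$, and measure distances there. Green's functions are conformally invariant, so Lemma~\ref{l.point} still applies. Let $L=\gamma\cup\partial\U$ and $L'=\gamma'\cup\partial\U$.

Fix $z\in\U$, and let $X$ be an independent Brownian motion started at $z$. Let $\tau$ be its hitting time of $L$, and $\tau_\eps$ the first time it is within distance $\eps$ of $L$. Put
\[
Y=X_{\tau_\eps},\qquad\mathcal E=\{0<\tau_\eps\le\tau'_\eps\}.
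\]
Here and below, a prime indicates that the roles of the two paths are exchanged.

Suppose that $\dist(z,L\cup L')>\eps$. Given the paths, $u$ is harmonic and bounded on the region that $X$ can visit before $\tau_\eps\wedge\tau_\eps'$. Optional stopping gives
\[
|u(z)|\le\lambda+\E\bigl[|v(Y)|1_{\mathcal E}+|v'(Y')|1_{\mathcal E'}\bigm|\G\bigr].
\]
The point $Y$ is a function of $\gamma$ and $X$. So by Lemma~\ref{l.point},
\begin{equation}\label{e.excess}
\E\bigl[(|u(z)|-\lambda)^+;\,\dist(z,L\cup L')>\eps\bigr]
\le2\,\E[\sigma(Y);\mathcal E]^{1/2}+2\,\E[\sigma'(Y');\mathcal E']^{1/2}.
\end{equation}

With the paths fixed, the Markov property of Brownian motion gives
\[
\sigma(x)=\E^x\bigl[G_\gamma(X_{\tau'},x);\,\tau'<\tau\bigr],\qquad x\in U.
\]
On $\mathcal E$ we have $\dist(Y,L)=\eps\le\dist(Y,L')$. Let $\psi$ map $\U$ conformally onto the component of $\U\setminus\gamma$ containing $Y$, with $\psi(0)=Y$. By Koebe's quarter and growth theorems \cite[Chapter 1]{Pom},
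\[
|\psi(w)-Y|\le\frac{4\eps|w|}{(1-|w|)^2}<\eps\qquad\text{for }|w|\le\tfrac16.
\]
Hence $G_\gamma(\cdot,Y)\le(2\pi)^{-1}\log6<1$ on $L'$, and so $\sigma(Y)\le\P^Y[\tau'<\tau]$. The strong Markov property at $\tau_\eps$ yields
\[
\E[\sigma(Y);\mathcal E]\le\P[\tau_\eps\le\tau'<\tau].
\]
This tends to $0$ with $\eps$, because $\tau_\eps\uparrow\tau$. By symmetry, the whole right side of \eqref{e.excess} tends to $0$. Thus $|u(z)|\le\lambda$ almost surely on $\{z\in U\}$. Taking all rational $z$ proves the lemma.
\end{proof}

\subsection{The field determines the path}

\begin{proposition}\label{p.det}
There is a measurable map $\Gamma$ such that $\gamma=\Gamma(h)$ almost surely for every contour pair $(h,\gamma)$.
\end{proposition}

\begin{proof}
We first show that $\gamma=\gamma'$ in the setting of this section. Let $\rho$ be a bump supported in a closed disc $B\subset\H$. Take $\rho_r$ from Lemma~\ref{l.cut} with $A=\gamma\cup\gamma'$. Then
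\[
(u,\rho_r)=\E[(h,\rho_r)\mid\G]\to(u,\rho)\quad\text{in }L^1,
\]
and $|(u,\rho_r)|\le\lambda$ by Lemma~\ref{l.max}. So $|(u,\rho)|\le\lambda$ almost surely.

On the event that $\gamma$ misses $B$,
\[
\E[(u,\rho)\mid\gamma]=\lambda(s_\gamma,\rho)\in\{-\lambda,\lambda\}.
\]
A random variable in $[-\lambda,\lambda]$ whose mean is an endpoint equals that endpoint. Hence $(u,\rho)=\lambda(s_\gamma,\rho)$ on this event. The same holds for $\gamma'$. Letting $B$ run through the rational discs, we find that $s_\gamma=s_{\gamma'}$ on the dense open set $U$. A chord is the common boundary of its two sides, so $\gamma=\gamma'$.

Now take any two contour pairs. Given $h$, we may sample the two paths independently from their regular conditional laws. The samples agree almost surely, so for almost every $h$ the two laws are the same point mass. Define $\Gamma(h)$ to be the location of this mass for the pair of Lemma~\ref{l.exist}.
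\end{proof}

\section{Lattice preliminaries}

\subsection{Statement of the lattice results}\label{s.quoted}

Let $A_D$ consist of the vertices on $\partial D$ and the vertices of the triangles crossed by $\ell_D$. Let $m_D$ be the discrete harmonic extension of the restriction of $h_D$ to $A_D$. For a vertex $x$ in $D$, let $s_D(x)$ be $1$ or $-1$ according as $x$ lies to the right or to the left of $\ell_D$.

\begin{theorem}[\cite{SS09}, Sections 1.5 and 3.7]\label{t.ss}
There is a constant $\lambda_0>0$ such that the following hold when the boundary values of $h_D$ are $\pm\lambda_0$.
\begin{enumerate}
\item[(a)] As $r_D\to\infty$, $\gamma_D$ converges in law to $\SLE$ for the metric $d$.
\item[(b)] As $\dist(x,\partial D)\to\infty$, $m_D(x)-\lambda_0s_D(x)\to0$ in probability, uniformly in $D$ and the vertex $x$.
\end{enumerate}
\end{theorem}

Part (b) is the height gap, in the case where the zero line is explored to its end. Part (a) is stated in \cite{SS09} for uniform convergence up to reparameterization, which implies convergence for $d$ when the limit is a chord. Indeed, along uniformly convergent parameterizations, the capacities are increasing functions that converge pointwise to a continuous, strictly increasing, unbounded one. Their inverses therefore converge uniformly. The value of $\lambda_0$ is not determined in \cite{SS09}, and we do not assume it. For the rest of this section $\lambda=\lambda_0$.

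We also use the classical estimate
\begin{equation}\label{e.green}
\Var h_D(x)=c\log\dist(x,\partial D)+O(1),
\end{equation}
valid with absolute constants for all lattice domains and interior vertices. It follows from the asymptotics of the potential kernel and the Beurling estimate \cite[Chapters 4 and 6]{LL}.

\subsection{Conditional mean and variance}

Let $\G_D$ be generated by $A_D$ and the values of $h_D$ on $A_D$. These data determine $\gamma_D$. For a fixed set $A$, the event $\{A_D=A\}$ depends only on the signs of $h_D$ on $A$. So, given $\G_D$, the field $h_D-m_D$ is a standard Gaussian vector of the space $V_D(\gamma_D)$ of elements of $V_D$ that vanish on $A_D$. Thus
\begin{equation}\label{e.discrete}
\E[e^{i(h_D,\rho)}\mid\G_D]=\exp\bigl(i(m_D,\rho)-\tfrac12q_D(\gamma_D)\bigr),
\end{equation}
where
\[
q_D(\gamma_D)=\sup\{(f,\rho)^2:f\in V_D(\gamma_D),\ \|f\|_\nabla\le1\}.
\]

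All limits below are as $r_D\to\infty$. By Koebe's distortion theorem \cite[Chapter 1]{Pom}, on the preimage of a fixed compact subset of $\H$ we have
\begin{equation}\label{e.koebe}
\dist(\cdot,\partial D)\asymp r_D,\qquad|\phi_D'|\asymp r_D^{-1},\qquad|\phi_D''|=O(r_D^{-2}).
\end{equation}

\begin{lemma}\label{l.interp}
For $f\in H_s(\H)$, let $f_D\in V_D$ agree with $f$ at the vertices. Then $\|f_D-f\|_\nabla\to0$, and $\supp f_D$ eventually lies in any given neighborhood of $\supp f$. Consequently, $(P_Dh^0,\rho)\to(h^0,\rho)$ in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{e.koebe}, the triangles near $\supp f$ have images of diameter $O(r_D^{-1})$. Also, $f\circ\phi_D$ has second derivatives $O(r_D^{-2})$ and a support of area $O(r_D^2)$. So the gradient of the interpolation error in $D$ is $O(r_D^{-2})$, and $\|f_D-f\|^2_\nabla=O(r_D^{-2})$. It follows that $P_D$ tends strongly to the identity on $H(\H)$. Finally, $(P_Dh^0-h^0,\rho)$ has variance $\|P_Dg-g\|_\nabla^2$, where $g=\int G(\cdot,y)\rho(y)\,dy\in H(\H)$.
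\end{proof}

\begin{lemma}\label{l.var}
Suppose that a deterministic sequence of possible values of $\gamma_D$ converges for $d$ to a chord $\gamma$ missing $\supp\rho$. Then $(s_{\gamma_D},\rho)\to(s_\gamma,\rho)$ and $q_D(\gamma_D)\to Q_\gamma(\rho)$.
\end{lemma}

\begin{proof}
By uniform convergence, each point off $\gamma$ eventually lies on the same side of $\gamma_D$ as of $\gamma$. This gives the first limit.

The two sides of $\gamma_D$ converge to those of $\gamma$ in the sense of Carath\'eodory, so $G_{\gamma_D}\to G_\gamma$ off $\gamma$. All these functions are dominated by $G$. Since $V_D(\gamma_D)\subset H(\H\setminus\gamma_D)$, we get
\[
q_D(\gamma_D)\le Q_{\gamma_D}(\rho)\to Q_\gamma(\rho).
\]
Conversely, if $f\in H_s(\H\setminus\gamma)$ and $\|f\|_\nabla=1$, then $f_D\in V_D(\gamma_D)$ eventually. So $\liminf q_D(\gamma_D)\ge(f,\rho)^2$ by Lemma~\ref{l.interp}. Take the supremum over $f$ in \eqref{e.Q}.
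\end{proof}

\begin{lemma}\label{l.mean}
Fix $\rho$ and $\eps>0$, and let $\mathcal A_D=\{\dist(\gamma_D,\supp\rho)\ge\eps\}$. Then
\[
(m_D-\lambda_0s_{\gamma_D},\rho)\,1_{\mathcal A_D}\to0\quad\text{in }L^1.
\]
\end{lemma}

\begin{proof}
Let $x$ range over the vertices of the triangles that meet $\phi_D^{-1}(\supp\rho)$. By \eqref{e.koebe}, there is a $\delta>0$ such that, for large $r_D$, the closed lattice hexagon $D_x$ of side $\lfloor\delta r_D\rfloor$ centered at $x$ lies in $D$ and, on $\mathcal A_D$, misses $\ell_D\cup A_D$. On $\mathcal A_D$, the pairing in the statement is then a linear combination of the variables $m_D(x)-\lambda_0s_D(x)$. The coefficients are deterministic, and their absolute values sum to at most $\int|\rho|$. By Theorem~\ref{t.ss}(b), it suffices to bound $m_D(x)1_{\mathcal A_D}$ in $L^2$, uniformly in $x$ and $D$.

Let $\zeta$ be the average of $h_D$ over $\partial D_x$ for the discrete harmonic measure from $x$. On $\mathcal A_D$ the function $m_D=\E[h_D\mid\G_D]$ is discrete harmonic inside $D_x$, so $m_D(x)=\E[\zeta\mid\G_D]$. Now $|\E\zeta|\le\lambda_0$, and the Markov property of the discrete field gives
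\[
\Var\zeta=\Var h_D(x)-\Var h_{D_x}(x).
\]
This is $O(1)$ by \eqref{e.green} and \eqref{e.koebe}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t.unique}]
Item 2 is Lemma~\ref{l.drive}. On the event $\{\gamma\cap\supp\rho=\emptyset\}$, identity \eqref{e.markov} holds for every integer $T$. Let $T\to\infty$, using martingale convergence on the left and \eqref{e.infty} on the right. We obtain \eqref{e.star} on this event.

By Lemma~\ref{l.recognize}, $\lambda=\sqrt{\pi/8}$ and $(h,\gamma)$ is a contour pair. By Proposition~\ref{p.det}, $\gamma=\Gamma(h)$ almost surely, and $W$ is the driving function of this chord. This proves items 1 and 3. Item 4 follows because the next proof uses the same map $\Gamma$. The converse is Lemma~\ref{l.exist} together with Proposition~\ref{p.det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.conv}]
Let $\Gamma$ be the map of Proposition~\ref{p.det}. Give the lattice fields the boundary values $\pm\lambda_0$, and take any sequence of marked domains and maps with $r_D\to\infty$. It suffices to show that $\lambda_0=\sqrt{\pi/8}$ and that $\gamma_D\to\Gamma(h)$ in probability along some subsequence.

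Regard $h^0$ as the point $\alpha=(\alpha_j)$ of the Polish space $\R^{\mathbb N}$. We have $|b_D|\le\lambda_0$, and the laws of $\gamma_D$ converge by Theorem~\ref{t.ss}(a). So along a subsequence, $b_D$ converges weak-$*$ in $L^\infty(\H)$ to some $b$, and $(\alpha,\gamma_D)$ converges in law to some $(\alpha,\gamma)$, where $\gamma$ is an $\SLE$. For bounded continuous $F$,
\begin{equation}\label{e.stable}
\E[\Phi(\alpha)F(\gamma_D)]\to\E[\Phi(\alpha)F(\gamma)]\qquad\text{for all bounded measurable }\Phi.
\end{equation}
Indeed, the law of $\alpha$ is fixed, so we may approximate $\Phi$ in $L^1$ by bounded continuous functions.

Fix $\rho$ and $\eps>0$. Let $F$ be bounded and continuous, and zero on paths that come within $\eps$ of $\supp\rho$. By \eqref{e.discrete} and Lemma~\ref{l.mean},
\[
\E\bigl[e^{i(h_D,\rho)}F(\gamma_D)\bigr]
=\E\bigl[e^{i\lambda_0(s_{\gamma_D},\rho)-q_D(\gamma_D)/2}F(\gamma_D)\bigr]+o(1).
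\]
On the left, apply Lemma~\ref{l.interp} and \eqref{e.stable}. On the right, apply Skorokhod's representation theorem and Lemma~\ref{l.var}. In the limit,
\[
\E\bigl[e^{i(h^0+b,\rho)}F(\gamma)\bigr]=\E\bigl[e^{i\lambda_0(s_\gamma,\rho)-Q_\gamma(\rho)/2}F(\gamma)\bigr].
\]
Since $\eps$ and $F$ are arbitrary, $(h^0+b,\gamma)$ satisfies \eqref{e.star}, with $\lambda=\lambda_0$, on the event that $\gamma$ misses $\supp\rho$. Lemma~\ref{l.recognize} gives $\lambda_0=\sqrt{\pi/8}$ and $h^0+b=h$, and shows that $(h,\gamma)$ is a contour pair. By Proposition~\ref{p.det}, $\gamma=\Gamma(h)$.

Finally, take $\Phi$ in \eqref{e.stable} to be a bounded continuous function of $\Gamma(h)$. This shows that $(\Gamma(h),\gamma_D)$ converges in law to $(\Gamma(h),\Gamma(h))$. Hence $d(\gamma_D,\Gamma(h))\to0$ in probability.
\end{proof}

\section{Remark on other local sets}

Lemmas \ref{l.jensen}--\ref{l.max} use very little about $\gamma$. Consider a random closed set $A$ whose complementary components in $\H$ are simply connected, together with a harmonic function $\eta$ on $\H\setminus A$ satisfying $|\eta|\le K$. Suppose that, given $(A,\eta)$, the field $h$ is $\eta$ plus a zero boundary GFF on $\H\setminus A$. If $(A',\eta')$ is another such pair, conditionally independent of the first given $h$, the same three proofs show that the conditional mean of $h$ given both pairs is bounded by $K$ off $A\cup A'$. In this setting, taking a union does not increase the bound.

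\end{document}
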